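\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newenvironment{demo}[1]{\par\smallskip{\bf #1.}}{\par\smallskip}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\p{\partial}
\def\ep{\varepsilon}
\def\on{\operatorname}

\begin{document}
\title{Deformations of the homology of a Lie algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding an exact 1-form to a classical divergence does not change the homology of a Lie algebroid. We prove converses, regarding homology as a module over cohomology. If a closed 1-form is not a limit of exact ones, all but countably many of its multiples change the homology. If there is a dense leaf, this holds for every non-exact form, and we determine all possible sets of exceptional multiples. For Poisson homology the converse holds without exception in rank at most two, in dimension at most four, and for regular structures of corank at most one. For regular structures this range is exact.
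\end{abstract}
\maketitle

\section{Introduction}

The generating operators of square zero for the Schouten bracket of a Lie algebroid $E$ form an affine space over the closed 1-forms, and each of them defines a homology \cite{Xu,Hu,KS}. Grabowski, Marmo and Michor \cite[Theorem 3.6]{GMM} proved that the operators coming from volumes all give the same homology $H_*(E)$, which is Poincar\'e dual to $H^*(E)$ if $E$ is orientable. These operators differ by exact forms. In \cite[3.7]{GMM} it is suggested that a non-exact closed form $\phi$ will probably change the homology. The later results known to us extend the invariance under exact forms \cite{Co}, or the duality twisted by the modular class of \cite{ELW}, see \cite{LWZ,LWW}. The criteria for unimodularity in \cite{Do,LWZ} concern a dualizing module, rather than the homology itself.

We study the converse of the theorem of \cite{GMM}. Let $G(\phi)$ be the set of real $t$ for which deformation by $t\phi$ leaves the $H^*(E)$-module $H_*(E)$ unchanged up to isomorphism. That theorem says that $G(\phi)=\R$ for exact $\phi$. We prove that $G(\phi)$ is countable whenever $\phi$ is not a limit of exact forms (Theorem \ref{count}). It can be dense. If $E$ has a dense leaf and $\phi$ is any non-exact closed form, then $G(\phi)$ lies in a progression $\{0,t_0,2t_0,\dots\}$, and every subset of such a progression which contains $0$ occurs (Theorem \ref{leaf}). No compactness or regularity is assumed.

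The main example of a deformed homology is Poisson homology, where $\phi$ is the modular vector field \cite{We2}. It agrees with $H_*(T^*M)$ for unimodular structures \cite{Xu,ELW}. Here one value of $t$ is prescribed, so a generic statement is not enough. We prove that the converse holds if the rank is at most two, if $\dim M\le4$, or if the structure is regular of corank at most one (Theorem \ref{poisson}). For regular structures no other pair of rank and corank can be added to this list (Theorem \ref{sharp}). The two cases which we leave open are stated in \ref{rem1} and \ref{rem2}.

\section{Generating operators and fundamental cycles}

\subsection{Deformed homology}\label{notation}
Let $E$ be a Lie algebroid of rank $r$ over a connected, second countable manifold $M$. We write $\A(E)$ for its multisections and $(\A(E^*),d)$ for its forms, with the usual Fr\'echet topology. We put $\N=\{0,1,2,\dots\}$.

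As in the duality statement of \cite{GMM}, we assume that there is a nowhere vanishing $\nu\in\A^r(E)$. Let $\p_0$ be the generating operator with $\p_0\nu=0$. Its homology is $H_*(E)$. Every generating operator of square zero has the form $\p_\phi=\p_0+i_\phi$ with $\phi$ a closed 1-form, and it satisfies
$$\p_\phi(ga)=g\,\p_\phi a-i_{dg}a\qquad\text{for }g\in C^\infty(M).$$
If $\nu$ is replaced by $e^g\nu$, the form attached to a given operator changes from $\phi$ to $\phi-dg$. Up to signs depending on the degree, the map $\alpha\mapsto i_\alpha\nu$ identifies $d_\phi=d-\phi\wedge{}$ with $\p_\phi$, see \cite[3.7]{GMM}. So
$$H_{r-*}(E,\p_\phi)=H^*(E,d_\phi)$$
is a graded module over $H^*(E)$. For $\phi=0$ it is free on the class of $\nu$.

\subsection{Fundamental cycles}
We say that $\phi$ \emph{preserves the homology} if $H_*(E,\p_\phi)$ and $H_*(E)$ are isomorphic as graded $H^*(E)$-modules. Equivalently, $\p_\phi$ satisfies Poincar\'e duality. An isomorphism is determined by the image $f\nu$ of $\nu$. Hence the condition means that there is a function $f$ with $df=f\phi$ for which the chain map
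\begin{equation}\label{mult}
(\A(E^*),d)\longrightarrow(\A(E^*),d_\phi),\qquad \alpha\mapsto f\alpha,
\end{equation}
is a quasi-isomorphism. We then call $f\nu$ a \emph{fundamental cycle}. We put
$$G(\phi)=\{t\in\R: t\phi\text{ preserves the homology}\}.$$

Comparing bare vector spaces would say little. If the bracket, the anchor and $\phi$ vanish on some open set, then for all $t$ the homology spaces of $\p_{t\phi}$ in degrees $0,\dots,r$ have the dimension of the continuum.

\begin{lemma}\label{basic}
Let $f\nu$ be a fundamental cycle for $\p_\phi$ and let $Z=f^{-1}(0)$.
\begin{enumerate}
\item[(a)] $Z\ne M$, and $Z$ is empty if and only if $\phi$ is exact.
\item[(b)] $f\nu$ is a fundamental cycle over each component of any open set $U\supset Z$.
\end{enumerate}
\end{lemma}

\begin{demo}{Proof}
(a) We have $f\ne0$ because $1\ne0$ in $H^0(E)$. If $Z=\emptyset$, then $\phi=d\log|f|$. If $\phi=dg$, then $e^g$ is $d_\phi$-closed, so it is a multiple of $f$.

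(b) The mapping cone of \eqref{mult} is acyclic over every open subset of $M\setminus Z$. By the Mayer--Vietoris sequence for $U$ and $M\setminus Z$, it has the same cohomology over $U$ as over $M$.
\qed\end{demo}

\section{Deformations which preserve the homology}

\begin{theorem}\label{count}
Let $V$ be a finite-dimensional space of closed 1-forms in which no non-zero element is a limit of exact forms. Then only countably many elements of $V$ preserve the homology. In particular:
\begin{enumerate}
\item[(a)] If $\phi$ is not a limit of exact forms, then $G(\phi)$ is countable.
\item[(b)] If $\dim H^1(E)<\infty$, only countably many classes in $H^1(E)$ preserve the homology.
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
Suppose that uncountably many $\phi\in V$ preserve the homology, and choose a fundamental cycle $f\nu$ for each. The pairs $(\phi,f)$ form an uncountable subset of the separable metrizable space $V\times C^\infty(M)$. So one of them, $(\phi,f)$, is the limit of others, $(\phi_n,f_n)$, with $\phi_n\ne\phi$. Write $\phi_n-\phi=c_n\psi_n$ with $c_n>0$ and $\psi_n$ in the unit sphere of $V$. We may assume that $\psi_n\to\psi\ne0$. Since $d_\phi f_n=c_nf_n\psi_n$, the forms $f_n\psi_n$ are $d_\phi$-exact. They converge to $f\psi$.

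Consider the continuous linear map
$$(\gamma,v)\mapsto f\gamma+d_\phi v$$
from pairs of a closed 1-form and a function to $d_\phi$-closed 1-forms. Both spaces are Fr\'echet, and the map is onto because \eqref{mult} is onto in $H^1$. By the open mapping theorem we can write
$$f\psi-f_n\psi_n=f\gamma_n+d_\phi v_n,\qquad d\gamma_n=0,\quad\gamma_n\to0.$$
Thus $f(\psi-\gamma_n)$ is $d_\phi$-exact. As \eqref{mult} is injective in $H^1$, the forms $\psi-\gamma_n$ are exact. They converge to $\psi$, a contradiction.

For (a) take $V=\R\phi$. For (b) let $V$ be a complement to the exact forms in the closed ones. The exact forms are a closed subspace, since they are the range of an operator between Fr\'echet spaces and have finite codimension.
\qed\end{demo}

\subsection{A dense set of exceptions}
One cannot replace `countable' by `discrete'. The mechanism is known from logarithmic de Rham complexes, where poles with non-resonant residues do not affect the cohomology \cite{EV}.

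Let $E$ be the rank one Lie algebroid over $\R^2$ whose generator has the anchor $X=x\p_x-a\,y\p_y$, with $a>0$ irrational. Let $\phi$ be $1$ on the generator. Exact forms vanish at the origin, so $\phi$ is not a limit of them. We claim that $G(\phi)$ contains the dense set $\N-a\N$.

For $t=i-aj$ take $f=x^iy^j$. We must show that $X-t$ is bijective on $C^\infty(\R^2)/(f)$. Filter this space by the ideals $(x^k)$, $k\le i$, followed by $(x^iy^l)$, $l\le j$. Each successive quotient is a copy of $C^\infty(\R)$, on which $X-t$ acts as a non-zero multiple of $w\p_w-c$. Here $c=j+(k-i)/a$ with $k<i$, or $c=a(l-j)$ with $l<j$, so $c$ is irrational. Such an operator is bijective on polynomials of degree less than $N$. For $N>c$ it is also bijective on functions vanishing to order $N$ at $0$, with inverse $g\mapsto\int_0^1u^{-c-1}g(uw)\,du$. This proves the claim.

If there is a dense leaf, the exceptions are much more restricted. This rests on the following fact about smooth functions, which may have flat zeros.

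\begin{lemma}\label{powers}
Let $f\in C^\infty(M)$ be non-zero on a dense set, and suppose that $f\log|f|$, extended by zero, is not smooth. Then there is an integer $k\ge1$ with the following property: if $g\in C^\infty(M)$ and $|g|=|f|^\lambda$ on $\{f\ne0\}$, then $k\lambda\in\N$.
\end{lemma}

\begin{demo}{Proof}
Choose a compact coordinate ball $B$ inside which $f\log|f|$ is not smooth. Suppose that for each multi-index $\alpha$ and each $\delta\in(0,1)$ we had $|\p^\alpha f|\le C_{\alpha,\delta}|f|^{1-\delta}$ on $B\cap\{f\ne0\}$. Then all derivatives of $f\log|f|$ would be $O(|f|^{1/2})$ there, and the extension by zero would be smooth. So there are $\alpha\ne0$, $\delta$ and points $x_n\in B$ with
$$0<n\,|f(x_n)|^{1-\delta}\le|\p^\alpha f(x_n)|.$$
In particular $f(x_n)\to0$. Fix an integer $N\ge|\alpha|/\delta$, and let $\eta_n$ be the largest number such that
$$\eta_n^{|\beta|}\,|\p^\beta f(x_n)|\le|f(x_n)|\qquad\text{for }1\le|\beta|\le N.$$
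Taking $\beta=\alpha$ we see that $\eta_n\to0$ and that $\eta_n^N\le|f(x_n)|$ for large $n$. By Taylor's formula, a subsequence of the functions $f(x_n+\eta_ny)/f(x_n)$ converges locally uniformly to a polynomial $p(y)$. Its degree $k$ is positive by the maximality of $\eta_n$.

Now let $g$ and $\lambda\neq0$ be given. Since $f$ has a zero, $\lambda>0$, and $|g|=|f|^\lambda$ everywhere. The functions $g_n(y)=g(x_n+\eta_ny)/|f(x_n)|^\lambda$ satisfy $|g_n|\to|p|^\lambda$ locally uniformly. Their derivatives of any fixed order $L>N\lambda$ are $O(\eta_n^{L-N\lambda})$. So $g_n$ differs by $o(1)$ from its Taylor polynomial of degree $L-1$, and these polynomials form a bounded sequence. A limit point $q$ satisfies $|q|=|p|^\lambda$, whence $k\lambda=\deg q$.
\qed\end{demo}

\begin{theorem}\label{leaf}
Let $E$ have a dense leaf and let $\phi$ be closed and not exact. Then $G(\phi)\subset t_0\N$ for some $t_0\ne0$. Conversely, every subset of $t_0\N$ containing $0$ equals $G(\phi)$ for some such $E$ and $\phi$, with $E$ of rank four over a surface.
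\end{theorem}

\begin{demo}{Proof}
We may assume that there is $t\in G(\phi)$, $t\ne0$. Let $f\nu$ be a fundamental cycle for $t\phi$, and let $g\nu$ be one for any $t'\phi$, $t'\in G(\phi)$. Along the integral curves of the anchors of sections of $E$, the equations $df=tf\phi$ and $dg=t'g\phi$ are linear ordinary differential equations. Since $f$ and $g$ do not vanish identically, they have no zero on the dense leaf, and $|g|\,|f|^{-t'/t}$ is constant on it. After rescaling $g$ we get $|g|=|f|^{t'/t}$ on $\{f\ne0\}$.

If $f\log|f|$ were smooth, we would have $d_{t\phi}(f\log|f|)=tf\phi$. Then $\phi$ would be exact, because \eqref{mult} is injective in $H^1$. So Lemma \ref{powers} applies, and $G(\phi)\subset(t/k)\N$.

For the converse we may take $t_0=1$. Let $0\in S\subset\N$, and put $K=\{-1\}\cup(\N\setminus S)$. For $k\in K$ let $\mathfrak g_k$ be the Lie algebra
$$[e_0,e_1]=e_1,\qquad[e_0,v]=-(2k+1)v,\qquad[e_1,v]=0,$$
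acting on $\R$ by $e_0\mapsto x\p_x$, $e_1\mapsto x^2\p_x$, $v\mapsto0$. Over each open half-line $I$ the action algebroid is transitive. Its isotropy, spanned by $e_1-xe_0$ and $v$, is the non-abelian two-dimensional Lie algebra $\mathfrak a$. Parallel transport identifies the algebroid over $I$ with $TI\times\mathfrak a$.

Take an oriented surface $M$ with a locally finite family of disjoint annuli $S^1\times\R$, indexed by $K$, such that the complement $M'$ of the circles $x=0$ is connected. A plane with handles will do. On the annulus with index $k$ put the product of $TS^1$ with the action algebroid of $\mathfrak g_k$, and glue these to $TM'\times\mathfrak a$. Since $v\mapsto-v$ is an automorphism of $\mathfrak a$, we can glue so that the resulting Lie algebroid $E$ is orientable. It has the dense leaf $M'$.

Let $h$ be a function which equals $x^2$ near the circles and is positive on $M'$. Then $\phi=d\log h$ extends to a smooth closed form on $E$. It is not exact, since $\phi(e_0)=2$ on the circles, where $e_0$ has zero anchor. On $M'$ the solutions of $df=tf\phi$ are the multiples of $h^t$, so $G(\phi)\subset\N$. An integer $n\in\N$ lies in $G(\phi)$ if and only if the complex $(h^{-n}\A(E^*)/\A(E^*),d)$ is acyclic. This complex is the product over $k\in K$ of
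$$\Omega(S^1)\otimes\textstyle\bigwedge\mathfrak g_k^*\otimes\on{span}(x^{-1},\dots,x^{-2n}).$$
The Lie derivative along $e_0$ is diagonal and null-homotopic, so only weight zero matters. The weights of $e_0^*,e_1^*,v^*,x$ are $0,-1,2k+1,1$. For $k=-1$ there is nothing of weight zero. For $k\ge1$ the part of weight zero is free over $\Omega(S^1)\otimes\bigwedge(e_0^*)$ on those of the elements
$$v^*x^{-2k-1},\qquad e_1^*v^*x^{-2k}$$
which occur. The differential maps the first to a non-zero multiple of the second. Neither occurs for $n<k$, both occur for $n>k$, and only the second occurs for $n=k$. So the complex is acyclic exactly when $n\notin K$, that is, $G(\phi)=S$.
\qed\end{demo}

Together with \cite[Theorem 3.6]{GMM} this gives:

\begin{corollary}\label{cor}
Suppose that $H^1(E)$ is Hausdorff (for instance finite-dimensional), or that $E$ has a dense leaf. Then a closed 1-form is exact if and only if uncountably many of its multiples preserve the homology. \qed
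\end{corollary}

\subsection{Remark}\label{rem1}
In this section only the operators $d_\phi$ were used. So the results hold for non-orientable $E$ as well, if multisections are twisted by the orientation bundle of $E$.

For a transitive Lie algebroid, limits of exact 1-forms are exact. Hence Theorem \ref{count}(a) applies as soon as $\phi$ is non-exact on the restriction of $E$ to one leaf. We have not been able to treat the non-exact forms which are limits of exact ones when there is no dense leaf.

\medskip\noindent
\textbf{Question.} \textit{Does Corollary \ref{cor} hold for every Lie algebroid?}

\section{Poisson homology and the modular class}

\subsection{The Koszul--Brylinski operator}\label{KB}
Let $(M,P)$ be a connected oriented Poisson manifold with a volume form $\nu$. From now on $d$ is the de Rham differential on $\Omega(M)$. We put $P^\sharp\beta=P(\beta,\cdot)$ and $X_g=P^\sharp dg$, and normalize $i_P$ by $i_P(\alpha\wedge\beta)=P(\alpha,\beta)$ for 1-forms. The operator $\p_P=d\,i_P-i_P\,d$ defines Poisson homology \cite{Br}. It commutes with $i_P$ and with the pull-back to a symplectic leaf.

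We choose the sign of the Lie algebroid $T^*M$ so that $\p_P$ generates its bracket. The differential of a function $g$ is then $X_g$, and the closed 1-forms of the algebroid are the Poisson vector fields. We have $\p_P=\p_0+i_\zeta$, where $\zeta$ is, up to sign, the modular vector field of $\nu$ \cite{Xu}. The structure is \emph{unimodular} if $\zeta$ is Hamiltonian.

If $f\nu$ is a fundamental cycle for $\p_P$, then $X_f=f\zeta$ and:
\begin{enumerate}
\item[(F1)] Every $\p_P$-cycle has the form $f\beta+\p_P\gamma$ with $\p_0\beta=0$. In top degree this says that every solution of $X_v=v\zeta$ is a smooth multiple of $f$.
\item[(F2)] If $\xi$ is a Poisson vector field and $f\xi=X_v-v\zeta$ for some function $v$, then $\xi$ is Hamiltonian.
\end{enumerate}

\begin{theorem}\label{poisson}
In each of the following cases, Poisson homology is isomorphic to $H_*(T^*M)$, as a graded module over Poisson cohomology, if and only if $P$ is unimodular:
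\begin{enumerate}
\item[(a)] $P$ has rank at most two everywhere;
\item[(b)] $\dim M\le4$;
\item[(c)] $P$ is regular of corank at most one.
\end{enumerate}
\end{theorem}

The `if' part is the theorem of \cite{Xu,ELW}. For the converse let $f\nu$ be a fundamental cycle, and suppose that $Z=f^{-1}(0)$ is not empty. By Lemma \ref{basic}(a) it suffices to reach a contradiction. We write $Z^\circ$ for the interior of $Z$, so that $Z^\circ\cup(M\setminus Z)$ is dense.

\begin{demo}{Proof of (a) and (b)}
By (F1) in degree zero, $1=fh+i_P\,d\alpha$ for a function $h$ and a 1-form $\alpha$. By Lemma \ref{basic}(b) we may replace $M$ by a component of $\{fh\ne1\}$ which meets $Z$. Then
$$\sigma=d\alpha/(1-fh)\qquad\text{satisfies}\qquad i_P\sigma=1,$$
so $P$ has no zero. Any $\p_P$-cycle $s$ of top degree satisfies $d\,i_Ps=0$, and therefore
\begin{equation}\label{pf}
d\,i_P^2s=\p_P\,i_Ps+i_P\,d\,i_Ps=0.
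\end{equation}
In dimension four, the function $i_P^2(f\nu)$ is thus constant, and it vanishes on $Z$. So in both cases $P$ has rank exactly two on $M\setminus Z$.

We claim that $\eta=-i_\zeta\sigma$ is a $\p_P$-cycle. On $M\setminus Z$ we have $\zeta=X_{\log|f|}$, and $\sigma$ restricts to the symplectic form of each leaf. So $\eta$ restricts to $d\log|f|$ on these leaves, and the function $\p_P\eta$ vanishes there. On $Z^\circ$ we have $\sigma=d\alpha$ and $\p_P\sigma=d\,i_P\sigma=0$. Since $\p_P$ anticommutes with $i_\zeta$, we get $\p_P\eta=0$ on $Z^\circ$ too. The claim follows by density.

By (F1), $\eta=f\beta+\p_P\gamma$ with $\p_0\beta=0$. Put $\xi=P^\sharp\beta$. On a two-dimensional leaf $\p_P\gamma$ restricts to $d\,i_P\gamma$. Hence
$$\zeta_1=\zeta-f\xi-X_{i_P\gamma}$$
vanishes on $M\setminus Z$. It is a Poisson vector field on $Z^\circ$, thus everywhere, and $f\zeta_1=0$. By (F2) it is Hamiltonian. So $\zeta=f\xi+X_g$ for some $g$. Replacing $\nu,f,\beta,\xi$ by $e^g\nu,e^{-g}f,e^g\beta,e^g\xi$, we achieve
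$$\zeta=f\xi,\qquad\xi=P^\sharp\beta,\qquad\p_0\beta=0.$$

Now $\p_P=\p_0$ on $Z^\circ$. In dimension four, \eqref{pf} shows that $i_P^2\nu$ is locally constant on $Z^\circ$. It vanishes on the non-empty set $M\setminus Z$, so its differential vanishes everywhere and it is zero. Thus $P$ has constant rank two on all of $M$.

On $Z^\circ$ the equation $\p_P\beta=0$ says that $\beta$ is closed along the leaves, so $\xi$ is locally Hamiltonian there. On $M\setminus Z$ we have $\xi=-X_{1/f}$. So $\xi$ is a Poisson vector field. By (F2) with $v=-1$ we get $\xi=X_u$ for some $u$. Then $v=1+fu$ solves $X_v=v\zeta$ and equals $1$ on $Z$. This contradicts (F1).
\qed\end{demo}

\begin{demo}{Proof of (c)}
Symplectic manifolds are unimodular, so let $P$ have rank $2m$ and corank one. The foliation is transversally oriented. The cycles of top degree are the forms $\omega^m\wedge\theta$, where $\omega$ is the leafwise symplectic form and $\theta$ is a closed 1-form vanishing on the leaves. Let $\theta$ correspond to $f\nu$. In an oriented foliation chart, $\theta=g(t)\,dt$.

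By Lemma \ref{basic}(b) and (F1), every 1-form of this kind defined near $Z$ is a smooth multiple of $\theta$. We construct one which is not. It suffices to define it in each chart so that its germs at the points of $Z$ do not depend on the chart, since a section of a sheaf over a closed subset of $M$ extends to a neighbourhood.

Call the components of $\{g\ne0\}$ \emph{gaps}, and call $\int_I|g|\,dt$ the \emph{mass} of an interval $I$. Masses and flat points of $g$ do not depend on the coordinate. If $I$ has mass $\mu$ and $g$ is flat at one of its ends, then
\begin{equation}\label{LK}
|g^{(j)}|\le C_{j,\delta}\,\mu^{1-\delta}\quad\text{on }I,\qquad j\ge0,\ \delta>0,
\end{equation}
uniformly for $I$ in a compact part of the chart. To see this, take the primitive $\tau$ of $g$ which vanishes at the flat end, and extend it by zero beyond that end. Then apply the Landau--Kolmogorov inequality for supremum norms on a half-line,
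$\|\tau^{(l)}\|\le C\|\tau\|^{1-l/N}\|\tau^{(N)}\|^{l/N}$, with $N$ large.

\emph{Case 1: gaps do not accumulate at any point of any chart.} On $Z^\circ$ take the zero form. At an end $a$ of a gap put $\tau=\int_a^tg$. If $g$ vanishes at $a$ to finite order $k$, take the differential of $\on{sign}(t-a)|\tau|^{1/(k+1)}$, which is smooth and non-zero at $a$. If $g$ is flat at $a$, take $|\tau|^{-1/2}\theta$ on the adjacent gaps and zero on $Z$. This is smooth by \eqref{LK}. Neither germ is a smooth multiple of $\theta$. Such points $a$ exist because $\emptyset\ne Z\ne M$.

\emph{Case 2: in some chart, gaps accumulate at a point $a$.} Then $g$ is flat at $a$. Reversing the transverse orientation if necessary, we may assume that they accumulate from the right. Choose zeros $b_i\downarrow a$ of $g$ with $b_i-a\le1$, and let $\mu_i>0$ be the mass of $[a,b_i]$. On this interval $\max|g|\ge\mu_i$, while $|g'|\le C_{1,\delta}\,\mu_i^{1-\delta}$. So a gap in which the maximum is attained has a mass $m_i$ with
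\begin{equation}\label{mass}
\mu_i^{1+\delta}/C_{1,\delta}\le m_i\le\mu_i\qquad\text{for all }\delta>0.
\end{equation}

In an arbitrary chart, call a gap $I$ with both ends in the chart \emph{marked} if, for some $i$, it has mass $m_i$ and there is a flat point $a'\le\inf I$ such that $[a',\sup I]$ has mass at most $\mu_i$. Fix $\chi\in C_c^\infty((0,1))$ with $\chi(1/2)=1$. Put
$$c(t)=\chi\Bigl(m_i^{-1}\int_{\inf I}^t|g|\Bigr)$$
on each marked gap, and $c=0$ elsewhere.

If distinct marked gaps tend to a point $t_0$, their masses tend to zero, so $i\to\infty$ and $\mu_i\to0$. The points $a'$, chosen maximal, then tend to $t_0$ as well. For gaps to the right of $t_0$ this holds because $t_0$ is flat. For gaps to the left it holds because every left neighbourhood of $t_0$ has positive mass. Moreover, within each gap $c$ vanishes near the ends. So the germs of $c$ at the points of $Z$ do not depend on the chart.

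By \eqref{LK} and \eqref{mass}, on these marked gaps the derivatives of the argument of $\chi$ are $O(\mu_i^{-2\delta})$, while $g$ and its derivatives are $O(\mu_i^{1-\delta})$. So each derivative of $cg$ is $O(\mu_i^{1/2})$ there, and $c\,\theta$ is smooth. But $c$ takes both values $0$ and $1$ on gaps arbitrarily close to $a$. Thus $c\,\theta$ is not a smooth multiple of $\theta$.
\qed\end{demo}

\subsection{Remark}
No restriction on $P$ is needed if $f\nu$ is required to be a fundamental cycle on every open set. Indeed, let $P$ have rank $2m$ at $z$. In the splitting coordinates of \cite{We1} around $z$, the form $dp_1\wedge dq_1\wedge\dots\wedge dp_m\wedge dq_m$ is a $\p_P$-cycle. So it equals $f\beta+\p_P\gamma$ with $\gamma$ of degree $2m+1$. Pulling back to the leaf through $z$ kills $\gamma$ and shows that $f(z)\ne0$.

\section{The bounds on rank and corank}

\subsection{A normal form}\label{normal}
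Let $P$ be regular of rank $2m$, and suppose that its foliation has a complementary foliation. Then forms have a bidegree $(p,q)$, with $p$ the degree along the symplectic leaves, and $d=d'+d''$ accordingly. Let $\omega$ be the leafwise symplectic form, viewed as a form of bidegree $(2,0)$, with $i_P\omega=m$. There is a $C^\infty(M)$-linear automorphism $w$ of $\Omega(M)$ such that
\begin{equation}\label{weyl}
w\,\p_P\,w^{-1}=\pm d'\pm d\omega\wedge{}.
\end{equation}
This is a leafwise version of Brylinski's symplectic star \cite{Br}; compare the description of regular Poisson cohomology in \cite{Va}.

To prove it, note that $L=\omega\wedge{}$ and $\Lambda=i_P$ generate an action of $\mathfrak{sl}_2$ with weights $p-m$. Let $w=e^Le^{-\Lambda}e^L$ be the Weyl element. The induced action on operators is locally finite. The operator $d'$ has weight one and commutes with $L$. So it generates a two-dimensional module, and $w[d',\Lambda]w^{-1}=\pm d'$. The operator $d''$ has weight zero, and $[d'',L]=d\omega\wedge{}$ commutes with $L$. So $d''$ lies in a sum of trivial and adjoint modules, and $w[d'',\Lambda]w^{-1}=\pm[d'',L]$. Adding the two formulas gives \eqref{weyl}.

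\subsection{Rank four and corank two}
Let $\ep=(1+\sqrt5)/2$, with conjugate $-\ep^{-1}$. Let $T$ be the quotient of $\R^2$, with coordinates $(z,y)$, by the lattice $\mathbb Z[\ep]$ in its two real embeddings. Multiplication by $\ep^3$ acts on $T$ by $(z,y)\mapsto(\ep^3z,-\ep^{-3}y)$. Every non-zero vector $(k,l)$ of the dual lattice satisfies $|kl|\ge1/5$. By Fourier series, $\p_z$ is therefore invertible on smooth functions of mean zero, also with smooth parameters. This is the usual way to compute the cohomology of such foliations \cite{ET}.

Let $A\in GL(2,\mathbb Z)$ be the matrix of multiplication by $\ep^5$ on $\mathbb Z[\ep]$. The symplectic matrix $A\oplus(A^{-1})^{\top}$ is induced by a diffeomorphism $\psi$ of a closed surface of genus two \cite{FM}. By Moser's theorem we may assume that $\psi$ preserves an area form $\omega_F$, and after a Hamiltonian isotopy that it fixes a point. Let $F$ be the complement of this point. Then $H^2(F)=0$, and $\psi$ has the four eigenvalues $\pm\ep^{\pm5}$ on $H^1(F)$.

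Consider the diffeomorphism
$$\kappa(u,p,z,y,x)=(\ep^{-3}u,\ \psi(p),\ \ep^3z,\ -\ep^{-3}y,\ -\ep x)$$
of $\R_{>0}\times F\times T\times\R$. It generates a free and proper action. It preserves the foliation $dy=dx=0$ and the complementary one spanned by $\p_y,\p_x$. By the Wang sequence of the mapping torus of $\psi$, there is a closed, non-exact 1-form $b$ on $\R_{>0}\times F$ with $\kappa^*b=\ep^{-5}b$. The form
$$\omega=du\wedge dz+\omega_F+x^2\,b\wedge dz$$
is $\kappa$-invariant, and $d\omega=2x\,dx\wedge b\wedge dz$. It is closed on the leaves, and non-degenerate on them along $x=0$. So it defines a regular Poisson structure of rank four on a connected neighbourhood $M$ of $\{x=0\}$ in the six-dimensional quotient.

The volume form $\nu=u^{-2/3}\omega^2\wedge dy\wedge dx$ and the function $f=u^{2/3}x^2$ are $\kappa$-invariant. We have
$$\p_P(f\nu)=2\,d(\omega\wedge x^2dy\wedge dx)=0.$$
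We claim that $f\nu$ is a fundamental cycle. Multiplication by $f$ is injective, so we must show that $\mathcal C=\Omega(M)/f\,\Omega(M)$ is acyclic. Since $w$ is linear over functions, we may use the differential \eqref{weyl}.

Write $\mathcal C=\mathcal C_0\oplus\mathcal C_1\oplus\mathcal C_2$, where $\mathcal C_j$ consists of the $\kappa$-invariant forms on $\R_{>0}\times F\times T$ with coefficients in
$$R_0=\on{span}(1),\qquad R_1=\on{span}(x,dx),\qquad R_2=\on{span}(x\,dx),$$
respectively. The operator $d'$ preserves each $\mathcal C_j$. Multiplication by $d\omega$ maps $\mathcal C_0$ to $\mathcal C_2$ and kills $\mathcal C_1\oplus\mathcal C_2$.

Averaging over $T$ splits $(\mathcal C_j,d')$. The part of mean zero is contracted by $i_{\p_z}\circ\p_z^{-1}$, which commutes with $\kappa$. The other part is the de Rham complex of the mapping torus of $\psi$ with coefficients in a flat bundle. As $\kappa$ acts diagonalizably on $H^*(F)$ and on the fibre of this bundle, the Wang sequence gives
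$$H(\mathcal C_j,d')=\textstyle\bigwedge(du/u)\otimes\bigl(H^*(F)\otimes\bigwedge(dz)\otimes\bigwedge(dy)\otimes R_j\bigr)^\kappa.$$
On $H^*(F)\otimes\bigwedge(dz)$ the eigenvalues of $\kappa$ are simple, namely
$$1,\quad\ep^3,\quad\pm\ep^{5},\quad\pm\ep^{-5},\quad\pm\ep^8,\quad\pm\ep^{-2}.$$
On $\bigwedge(dy)\otimes R_j$ they are $(-\ep)^j$ and $(-\ep)^{j-3}$. For $j=0,1,2$ just two products are equal to $1$. They belong to the class $1$ for $j=0$ and to the class $x\,dx\wedge b\wedge dz$ for $j=2$. (The class $dz\wedge dy$ has eigenvalue $-1$.)

Hence $H(\mathcal C_1,d')=0$, and $d\omega\wedge{}$ maps $H(\mathcal C_0,d')$ isomorphically onto $H(\mathcal C_2,d')$. So $\mathcal C$ is acyclic, as claimed. Since $f$ has zeros, $M$ is not unimodular by Lemma \ref{basic}(a).

Replacing $F$ by its product with a symplectic vector space raises the rank and does not affect the computation. Multiplying $M$ by $\R^l$ with the zero Poisson structure raises the corank. This replaces $\mathcal C$ by its completed tensor product with the nuclear Fr\'echet space $\Omega(\R^l)$, which is again acyclic. Together with Theorem \ref{poisson} we obtain:

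\begin{theorem}\label{sharp}
For $m,q\in\N$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] For all connected oriented regular Poisson manifolds of rank $2m$ and corank $q$, Poisson homology is isomorphic to $H_*(T^*M)$, as a graded module over Poisson cohomology, exactly when the modular class vanishes.
\item[(b)] $m\le1$ or $q\le1$. \qed
\end{enumerate}
\end{theorem}

\subsection{Remark}\label{rem2}
For arbitrary Poisson structures, the bound on the rank in Theorem \ref{poisson}(a) is thus optimal, and the bound on the dimension in (b) cannot be raised to six. The manifolds which show this are not compact. In dimension five, Theorem \ref{poisson} covers the regular structures and those of rank at most two. We have not settled the others.

\end{document}
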